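# The optimal non-commutative sewing lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feyel, de La Pradelle and Mokobodzki proved that an almost multiplicative function with values in a metric monoid is close to a unique multiplicative one. Their theorem and its later extensions require the defect to be bounded by a power greater than one of a control. We determine exactly which bounds suffice. For any defect bound that grows with the interval, with jumps allowed, sewing holds if and only if the interval admits an infinite subdivision of finite total cost. The least cost is the optimal error bound. We compute it, up to absolute constants, for all translation-invariant bounds. In the original setting, the "strong control" hypothesis can be replaced by the Dini condition, which is necessary.

## 1. Introduction

### Setting

A *Lipschitz semigroup* is a semigroup $M$ with a metric $d$ for which all left and right multiplications are Lipschitz. Let $\lambda(z)$ be the least number $\ge1$ such that
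$$d(zx,zy)\le\lambda(z)d(x,y),\qquad d(xz,yz)\le\lambda(z)d(x,y)\qquad(x,y\in M).$$
Then $\lambda(zz')\le\lambda(z)\lambda(z')$. For $M=(\mathbb R,+)$ we have $\lambda\equiv1$.

A *germ* is any $M$-valued function $\mu(a,b)$, defined for $0\le a<b\le1$. We also write $\mu(I)$ for $I=[a,b]$. A germ is *multiplicative* if $\mu(a,b)=\mu(a,c)\mu(c,b)$ whenever $a<c<b$. It is a *$V$-germ* if
$$d\big(\mu(a,b),\mu(a,c)\mu(c,b)\big)\le V(a,c,b)\qquad(a<c<b).$$

A finite set $P=\{t_0<\dots<t_n\}$ with $n\ge1$ is a partition of $[t_0,t_n]$, with *cells* $[t_i,t_{i+1}]$. Its *Riemann product* is
$$\mu_P=\mu(t_0,t_1)\cdots\mu(t_{n-1},t_n).$$
For a real germ $f$, write
$$S_Pf=\sum_i f(t_i,t_{i+1}),\qquad \delta f(a,c,b)=f(a,b)-f(a,c)-f(c,b).$$
Unless otherwise stated, convergence of Riemann products means convergence under refinement of partitions. Convergence as the mesh tends to zero is stronger. A *control* is a real germ $\omega\ge0$ with $\delta\omega\ge0$. It need not be continuous.

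### Previous results

The additive sewing lemma is due to Gubinelli [3] and Feyel–de La Pradelle [2], following Young [5] and Lyons [4]. The strongest non-commutative versions that I know are the following.

* **Feyel, de La Pradelle and Mokobodzki [1].** Here $M$ is a complete monoid with unit $e$, and $\lambda(z)\le\max(1,|z|)$ for a Lipschitz function $|\cdot|$ with $|e|=1$. The germ is continuous on $\{a\le b\}$, with $\mu(a,a)=e$. The bound is $V=v(b-a)$, where $v$ is a *strong control function*: it is nondecreasing and $\sum_n\theta^nv(2^{-n}t)<\infty$ for some $\theta>2$.
* **Gerasimovičs, Hocquet and Nilssen [6, Theorem 3.4]** allow $V=\omega(a,b)^z$, with $\omega$ a continuous control and $z>1$. They replace Lipschitz continuity of $|\cdot|$ by an a priori bound on all Riemann products.
* **Blessing Neamţu, Gao and Li [7, Theorem 3.6]** allow jumps, again under an a priori bound on all Riemann products. Their $V$ is a finite sum of terms $\omega_1(a,c)^\alpha\omega_2(c,b)^\beta$ with $\alpha,\beta>0$ and $\alpha+\beta>1$. The additive case is due to Friz and Zhang [11].
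* There are versions for nonlinear almost flows, by Brault and Lejay [8], and for maps between varying metric spaces, by Curry and Manchon [9] and Reggiolli Teixeira [10]. These two settings are not treated here.

Each of these hypotheses forces $V\le C\omega(a,b)^z$ for some control $\omega$ and some $z>1$. This excludes, for example, $v(t)=t/\log^2(2/t)$.

In the additive case, weaker sufficient conditions are known. They include the Dini condition $\sum_n v(1/n)<\infty$ of [1] and the extensions of Yaskov [12]. For Stieltjes integrals, see [5, 13]. Broux and Zambotti [15] construct non-unique additive approximations for exponents at most one, without Riemann sums.

### New results

Call $V(a,c,b)\in[0,\infty)$ *monotone* if
$$V(a',c,b')\le V(a,c,b)\qquad\text{whenever } a\le a'<c<b'\le b.$$
All the bounds above are monotone. Except in Section 6.2, we assume that $V$ is monotone. Put
$$j(x)=\inf_{a<x<b}V(a,x,b),\qquad J=\{x\in(0,1):j(x)>0\}.$$

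A *cutting* of $[a,b]$ is a finite or infinite sequence $\sigma=(c_1,c_2,\dots)$ of distinct points of $(a,b)$. The empty sequence is allowed. Let $a_n<c_n<b_n$ be the nearest neighbours of $c_n$ in $\{a,b,c_1,\dots,c_{n-1}\}$, and define
$$\operatorname{cost}(\sigma)=\sum_nV(a_n,c_n,b_n).$$
The cutting is *complete* if it is dense in $[a,b]$ and contains $J\cap(a,b)$. Define
$$\overline V(a,b)=\inf\{\operatorname{cost}(\sigma):\sigma\text{ is a complete cutting of }[a,b]\},$$
with $\inf\emptyset=\infty$. For a germ $\mu$, put $\Lambda(a,b)=\sup_{R\subset[a,b]}\lambda(\mu_R)$.

**Theorem 1 (sewing).** Suppose that $\overline V(0,1)<\infty$. Let $\mu$ be a $V$-germ in a Lipschitz semigroup $M$. Assume that $M$ is complete, or just that the Riemann products of $\mu$ lie in a complete subset. Assume also one of the following conditions.

* **(A)** There are $r>0$ and $L\ge1$ such that $\lambda(z)\le L$ whenever $d(z,\mu(a,b))\le r$ for some $a<b$.
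* **(B)** $\Lambda(0,1)<\infty$.

Then the following hold.

1. Condition (A) implies (B).
2. The Riemann products converge on every interval to a multiplicative germ $u$, and $\lambda(u(a,b))\le\Lambda(a,b)$. For every partition $P$ of $[a,b]$,
$$d\big(u(a,b),\mu_P\big)\le\Lambda(a,b)^2\,S_P\overline V.\tag{1}$$
In particular, $d(u,\mu)\le\Lambda^2\,\overline V$.
3. If $J=\emptyset$, the products converge as the mesh tends to zero, uniformly in $a,b$.
4. Let $\rho$ be superadditive with values in $[0,\infty]$, and suppose that $\inf_PS_P\rho=0$ over partitions of $[0,1]$. For example, $\rho=C\overline V$ is allowed. If $u'$ is multiplicative, $d(u',\mu)\le\rho$ and $\sup\lambda(u')<\infty$, then $u'=u$. Under (A), the condition $\sup\lambda(u')<\infty$ is automatic.

No continuity of $\mu$ and no unit element are needed. Condition (A) holds in the setting of [1], and for every bounded germ in a Banach algebra. Condition (B) and the completeness assumption hold in the settings of [6, 7].

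**Theorem 2 (converse and optimality).**

1. If $\overline V(0,1)=\infty$, there is a real $V$-germ whose Riemann sums on $[0,1]$ do not converge.
2. If $\overline V(0,1)<\infty$, there is a real $V$-germ for which (1) is an equality for all $a,b,P$ simultaneously.
3. If $J\ne\emptyset$, there is a real $V$-germ whose Riemann sums do not converge as the mesh tends to zero.

Thus **a monotone bound suffices for non-commutative sewing if and only if it suffices for all real germs, and this happens exactly when $\overline V(0,1)<\infty$.** Any error bound valid for all real $V$-germs holds in Theorem 1 as well, up to the factor $\Lambda^2$. Section 6.2 shows that the equivalence fails without monotonicity.

In the setting of [1], we obtain the following.

**Corollary 3.** Let $V=v(b-a)$, with $v\ge0$ nondecreasing, and put $\bar v(t)=\sum_{n\ge0}2^nv(2^{-n}t)$. Then
$$\tfrac12\bar v(b-a)\le\overline V(a,b)\le\bar v(b-a),$$
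with equality on the right if $v$ is convex.

If $\sum_n v(1/n)<\infty$ and $M,\mu$ satisfy the other hypotheses of [1], there is a unique multiplicative $u$ with $d(u,\mu)=o(b-a)$ uniformly. It is the limit of the Riemann products as the mesh tends to zero. Moreover,
$$d\big(u(a,b),\mu(a,b)\big)\le\big(1+\varepsilon(b-a)\big)\,\bar v(b-a)$$
for a bounded function $\varepsilon$ with $\varepsilon(0+)=0$.

If $\sum_n v(1/n)=\infty$, there is a continuous real $V$-germ, vanishing on the diagonal, whose Riemann sums tend to $+\infty$.

The criterion can also be made explicit for three-point bounds. Let $\Phi:[0,\infty)^2\to[0,\infty)$ be nondecreasing in each variable. Put $\Phi_*(x,y)=\min\{\Phi(x,y),\Phi(y,x)\}$ and
$$H(t)=\inf\Big\{\sum_{k\ge0}\frac{\Phi_*(h_{k+1},h_k)}{h_{k+1}}\ :\ t=h_0>h_1>\cdots,\ h_k\to0\Big\}.$$
If $H(t)$ is finite for one $t>0$, it is finite for all, since one step joins any starting point to a tail of a given sequence.

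**Theorem 4 (explicit criteria).**

1. If $V=\Phi(c-a,b-c)$ and $t=b-a$, then
$$\tfrac1{10}\,tH(t/4)\le\overline V(a,b)\le tH(t).$$
So sewing holds for this $V$ if and only if $H<\infty$.
2. Suppose that $\Phi(x,0+)=\Phi(0+,x)=0$ for every $x$. Suppose also that either $\sum_n\Phi(1/n,1/n)<\infty$, or $\Phi$ is concave in each variable separately and $H<\infty$. Then, for every control $\omega$, the bound $V=\Phi(\omega(a,c),\omega(c,b))$ satisfies $\overline V(0,1)<\infty$.

Part 2 covers the bounds of [7]: take $\omega$ to be the sum of the controls and $\Phi$ a sum of monomials. It also covers bounds with no power gain.

To my knowledge, Theorems 1 and 2 and the two-sided estimate in Theorem 4 are new. I claim no priority for the scalar consequences of the sufficient conditions in Theorem 4. The use of scales adapted to the moduli is familiar from the theory of Stieltjes integrals; see [5, 12, 13].

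## 2. Cuttings

We use two operations throughout.

**Restriction.** Let $\sigma$ be a cutting of $[a,b]$ and let $[s,t]\subset[a,b]$. The terms of $\sigma$ lying in $(s,t)$, in their original order, form a cutting of $[s,t]$. The neighbours of $c_n$ become $\max(a_n,s)$ and $\min(b_n,t)$, so its cost does not increase. Hence the restrictions to non-overlapping intervals have total cost at most $\operatorname{cost}(\sigma)$.

**Gluing.** Given cuttings of $[a,c]$ and $[c,b]$, first cut at $c$ and then interleave them. The cost is $V(a,c,b)$ plus the two given costs.

Both operations preserve completeness.

For a finite set $Q\subset[0,1]$, let $T_Q(a,b)$ be the infimum of the costs of finite cuttings of $[a,b]$ that contain $Q\cap(a,b)$. It is finite, increases with $Q$, and vanishes when $Q\cap(a,b)=\emptyset$. Put
$$W=\sup_QT_Q.$$
Restriction and gluing show that $X=\overline V$ and $X=T_Q$ satisfy
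$$X(a,c)+X(c,b)\le X(a,b)\le X(a,c)+X(c,b)+V(a,c,b).\tag{2}$$
Taking the increasing limit in $Q$ gives (2) for $X=W$. In particular, each of these functions increases with the interval, and $S_PX$ decreases under refinement.

**Lemma 5.** We have $W\le\overline V$. If $\overline V(a,b)<\infty$, then $\inf_PS_P\overline V=0$ over partitions of $[a,b]$. If also $J=\emptyset$, then $S_P\overline V\to0$ as the mesh tends to zero.

*Proof.* We may assume that $[a,b]$ has a complete cutting $\sigma$ of finite cost. Let $P_n=\{a,b,c_1,\dots,c_n\}$. By density, the mesh of $P_n$ tends to zero.

Fix a finite set $Q$. Append to $(c_1,\dots,c_n)$ those points of $Q\cap(a,b)$ that never occur in $\sigma$. These points lie outside $J$, so their total cost tends to zero as $n\to\infty$. For large $n$, the resulting cutting contains $Q\cap(a,b)$. Thus $T_Q(a,b)\le\operatorname{cost}(\sigma)$, which proves $W\le\overline V$.

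The terms $c_k$ with $k>n$ form complete cuttings of the cells of $P_n$. Therefore
$$S_{P_n}\overline V\le\sum_{k>n}V(a_k,c_k,b_k)\longrightarrow0.$$

Finally, suppose that $J=\emptyset$. Insert the points of $P_n\setminus P$ into $P$ one at a time. By (2), $S_P\overline V$ is at most $S_{P\cup P_n}\overline V\le S_{P_n}\overline V$ plus at most $n$ terms $V(p,c_k,q)$. In each of these terms, $k\le n$ and $q-p$ is at most the mesh of $P$. Let the mesh tend to zero, and then let $n\to\infty$. ∎

**Lemma 6.** Suppose that $W(0,1)<\infty$. Then the set
$$E=\Big\{x\in(0,1):\inf_{a<x<b}W(a,b)>0\Big\}$$
is countable and contains $J$. If moreover $\inf_PS_PW=0$ over partitions of $[0,1]$, then $\overline V(0,1)<\infty$.

*Proof.* By superadditivity, the infimum defining $E$ exceeds $\epsilon>0$ at no more than $W(0,1)/\epsilon$ points. So $E$ is countable. For $a<x<b$ we have $W(a,b)\ge T_{\{x\}}(a,b)\ge j(x)$, so $J\subset E$.

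For the last assertion, choose increasing partitions $P_n$, $n\ge1$, with $S_{P_n}W\le2^{-n}$, whose union is dense and contains $J$. Start with a finite cutting that produces $R_1=P_1$. Suppose that we have produced a partition $R_n\supset P_n$. By the definition of $W$, we can cut its cells to produce a partition $R_{n+1}\supset P_{n+1}$ at total cost at most
$$S_{R_n}W+2^{-n}\le2^{1-n}.$$
Performing these steps in succession gives a complete cutting of finite cost. ∎

## 3. Proof of Theorem 1

**Lemma 7.** Let $R$ be a partition of $[s,t]$. Apply finite cuttings of total cost $\kappa$ to its cells, obtaining a partition $Q$. Let $K\ge1$, and suppose that $\lambda(\mu_{R'})\le K$ for every $R'\subset Q$ that has at least two points and does not contain both $s$ and $t$. Then
$$d(\mu_R,\mu_Q)\le K^2\kappa.$$

*Proof.* Cutting a cell $[p,q]$ at $c$ replaces $x\,\mu(p,q)\,y$ by $x\,\mu(p,c)\mu(c,q)\,y$. Here $x$ and $y$ are either absent or Riemann products over the proper subintervals $[s,p]$ and $[q,t]$. The change is therefore at most $K^2V(p,c,q)$. Sum over the cuts. ∎

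By associativity, each defect is multiplied by only two Lipschitz constants, however deep the cut lies. This avoids the loss at each dyadic level that leads to $\theta>2$ in [1]. The next lemma bounds these two constants by an induction in the spirit of Davie [14].

**Lemma 8.** Assume (A) and $2L^2\overline V(a,b)<r$. Then every partition $P$ of $[a,b]$ satisfies
$$d(\mu_P,\mu(a,b))\le2L^2\overline V(a,b),\qquad\lambda(\mu_P)\le L.$$

*Proof.* Fix $\kappa$ with $\overline V(a,b)<\kappa\le r/(2L^2)$. Since $W\le\overline V$, there is a finite cutting $\sigma$ of $[a,b]$, of cost at most $\kappa$, that produces a partition $Q\supset P$. We claim that
$$d(\mu_R,\mu(s,t))\le2L^2\kappa\tag{3}$$
for every $R\subset Q$ with $s=\min R<t=\max R$. By (A), inequality (3) implies $\lambda(\mu_R)\le L$.

We use induction on the number of points of $Q\cap[s,t]$. If there are two, the left side of (3) is zero. Otherwise, restrict $\sigma$ either to the cells of $R$ or to the single cell $[s,t]$. Both restrictions produce $Q\cap[s,t]$ at cost at most $\kappa$. By the induction hypothesis, Lemma 7 applies to both with $K=L$. Thus $\mu_R$ and $\mu(s,t)$ are each within $L^2\kappa$ of $\mu_{Q\cap[s,t]}$. This proves (3).

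Take $R=P$ and let $\kappa\downarrow\overline V(a,b)$. ∎

**Part 1.** By Lemma 5, there is a partition $P_0$ of $[0,1]$ with $2L^2\overline V<r$ on each cell. Let $N$ be its number of cells.

Consider any product $\mu_R$. At most $N-1$ cells of $R$ contain a point of $P_0$ in their interior. Each corresponding factor has $\lambda\le L$, by (A). Group the other factors according to the cell of $P_0$ that contains them. This gives at most $N$ blocks of consecutive factors, and each block has $\lambda\le L$ by Lemma 8. Hence $\lambda(\mu_R)\le L^{2N-1}$.

**Part 2.** Write $\Lambda=\Lambda(a,b)$. Let $P\subset P'$ be partitions of $[a,b]$ and let $\epsilon>0$. Since $W\le\overline V$, we can cut the cells of $P$ to obtain a partition $Q\supset P'$ at total cost at most $S_P\overline V+\epsilon$. Restricting these cuttings to the cells of $P'$ also produces $Q$, at no greater cost. Lemma 7 gives
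$$\max\{d(\mu_P,\mu_Q),\,d(\mu_{P'},\mu_Q)\}\le\Lambda^2(S_P\overline V+\epsilon).\tag{4}$$
Thus $d(\mu_P,\mu_{P'})\le2\Lambda^2S_P\overline V$. By Lemma 5, the net of Riemann products is Cauchy. Let $u(a,b)$ be its limit.

Now fix $P$, and choose $P'\supset P$ so that the products over all refinements of $P'$ are within $\epsilon$ of $u(a,b)$. The bound on $d(\mu_P,\mu_Q)$ in (4) gives (1) as $\epsilon\to0$.

Multiplication by a fixed element is continuous. Hence
$$d(u(a,b)x,u(a,b)y)=\lim_Pd(\mu_Px,\mu_Py)\le\Lambda\, d(x,y),$$
and likewise on the other side. So $\lambda(u(a,b))\le\Lambda$.

If $P$ and $R$ partition $[a,c]$ and $[c,b]$, then
$$d\big(\mu_{P\cup R},u(a,c)u(c,b)\big)\le\Lambda\, d(\mu_R,u(c,b))+\Lambda\, d(\mu_P,u(a,c)).$$
Passing to the limit shows that $u$ is multiplicative.

**Part 3.** A partition of $[a,b]$ extends to a partition of $[0,1]$ with the same mesh. Apply (1) and the last assertion of Lemma 5.

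**Part 4.** Under (A), choose a partition of $[0,1]$ with $\rho\le r$ on each cell, and let $N$ be its number of cells. Then $\lambda(u')\le L$ on subintervals of these cells. Multiplicativity gives $\lambda(u')\le L^N$ everywhere.

In either case, let $K=\sup\lambda(u')$. For a partition $P$ of $[a,b]$, replace the factors of $\mu_P$ by the corresponding values of $u'$, from left to right. At each step, the left multiplier is a value of $u'$ and the right multiplier is a Riemann product of $\mu$, unless they are absent. Therefore
$$d(u'(a,b),\mu_P)\le K\Lambda(0,1)\,S_P\rho.$$
The right side tends to zero under refinement, so $u'=u$. ∎

## 4. Proof of Theorem 2

**Part 2.** By (2), $\mu=\overline V$ is a real $V$-germ. By Lemma 5, its Riemann sums converge to $u=0$. Since $\Lambda=1$, both sides of (1) equal $S_P\overline V$.

**Part 3.** Take $x\in J$ and $\mu(a,b)=j(x)\mathbf 1_{\{a<x<b\}}$. Then $\delta\mu(a,c,b)=j(x)\mathbf 1_{\{c=x\}}$, so $\mu$ is a $V$-germ. A Riemann sum over $[0,1]$ equals $0$ if the partition contains $x$, and $j(x)$ otherwise.

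Part 1 is harder, because the Riemann sums of every $V$-germ may be bounded even when $\overline V(0,1)=\infty$. This happens for $V=\min(c-a,b-c)$. In that situation we must construct an oscillating germ. We use the following approximate analogue of the classical sandwich theorems for subadditive and superadditive functions.

**Lemma 9.** Let $f\le g$ be real germs with $\delta f\le V$ and $\delta g\ge-V$. Then there is a real germ $\mu$ with $f\le\mu\le g$ and $|\delta\mu|\le V$.

*Proof.* For a finite cutting $\sigma$ of $[a,b]$, let $P(\sigma)$ be the partition it produces. Define
$$\mu(a,b)=\inf_\sigma\big(\operatorname{cost}(\sigma)+S_{P(\sigma)}g\big).$$
The empty cutting gives $\mu\le g$. Applying $\delta f\le V$ at each cut gives
$$f(a,b)\le\operatorname{cost}(\sigma)+S_{P(\sigma)}f,$$
so $f\le\mu$. Gluing gives $\delta\mu\le V$.

For the remaining inequality, restrict $\sigma$ to $[a,c]$ and $[c,b]$. This yields
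$$\mu(a,c)+\mu(c,b)\le\operatorname{cost}(\sigma)+S_{P(\sigma)\cup\{c\}}g.$$
If $c\in P(\sigma)$, the last sum is $S_{P(\sigma)}g$. Otherwise $c$ lies inside a cell $[p,q]$, and inserting it increases the sum by
$$-\delta g(p,c,q)\le V(p,c,q)\le V(a,c,b).$$
Taking the infimum over $\sigma$ gives $\delta\mu\ge-V$. ∎

**Part 1.** Suppose that $\overline V(0,1)=\infty$.

*Case 1: $W(0,1)=\infty$.* Choose finite sets $Q_n$ with $T_{Q_n}(0,1)\ge4^n$. With the convention $T_Q(0,0)=0$, put
$$\nu_n(a,b)=T_{Q_n}(0,b)-T_{Q_n}(0,a)-T_{Q_n}(a,b).$$
We have $\nu_n(0,b)=0$. By (2), $0\le\nu_n(a,b)\le V(0,a,b)$ for $a>0$, and $|\delta\nu_n|=\delta T_{Q_n}\le V$. So $\mu=\sum_{n\ge1}2^{-n}\nu_n$ is a finite real $V$-germ. Every partition $P\supset Q_n$ of $[0,1]$ satisfies
$$S_P\mu\ge2^{-n}S_P\nu_n=2^{-n}T_{Q_n}(0,1)\ge2^n.$$
The Riemann sums therefore diverge.

*Case 2: $W(0,1)<\infty$.* By Lemma 6, $m:=\inf_PS_PW>0$. Choose inductively partitions $P_0=\{0,1\}\subset P_1\subset\cdots$ whose union $D$ is dense and contains $E$, and such that $\tau_n:=T_{P_{n+1}}$ satisfies
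$$S_{P_n}(W-\tau_n)\le2^{-n}.\tag{5}$$
This is possible because $T_Q$ increases to $W$ on each of the finitely many cells of $P_n$.

For an interval $I$, let $N(I)$ be the largest $n$ such that the interior of $I$ misses $P_n$. It is finite by density, and it does not decrease on passing to a subinterval. With $N=N(I)$, define
$$\big(f(I),g(I)\big)=\begin{cases}\big(\tau_N(I)-W(I),\ 0\big),&N\text{ even},\\[2pt] \big(-W(I),\ -\tau_N(I)\big),&N\text{ odd}.\end{cases}$$
Since $0\le\tau_N\le W$, we have $-W\le f\le g\le0$. Moreover, whenever $N(I)\ge n$,
$$f(I)\ge\tau_n(I)-W(I)\quad(n\text{ even}),\qquad g(I)\le-\tau_n(I)\quad(n\text{ odd}).\tag{6}$$
Indeed, equality holds if $N(I)=n$, and $\tau_n(I)=0$ if $N(I)>n$.

We check the hypotheses of Lemma 9 at $a<c<b$. Put $n=N([a,b])$.

* If $n$ is even, (6) and (2) give $\delta f\le\delta\tau_n-\delta W\le V$. Also $\delta g\ge0$, because $g(a,b)=0$ and $g\le0$.
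* If $n$ is odd, (6) and (2) give $\delta g\ge-\delta\tau_n\ge-V$. Also $\delta f\le-\delta W\le0$, because $f(a,b)=-W(a,b)$ and $f\ge-W$.

Thus there is a $V$-germ $\mu$ with $f\le\mu\le g$. By (5) and (6),
$$S_{P_n}\mu\ge-2^{-n}\quad(n\text{ even}),\qquad S_{P_n}\mu\le-m+2^{-n}\quad(n\text{ odd}).\tag{7}$$

It remains to show that this oscillation persists among the refinements of any fixed partition $R$. Since $-W\le\mu\le0$ and $W$ is superadditive, all Riemann sums of $\mu$ over an interval $I$ lie in $[-W(I),0]$. Hence
$$|S_{P_n\cup R}\mu-S_{P_n}\mu|\le\sum_IW(I),$$
where the sum is over the cells of $P_n$ whose interior meets $R$. For large $n$, only points of $R\setminus D$ contribute. These points lie outside $E$, and the mesh of $P_n$ tends to zero, so the sum tends to zero.

By (7), the Riemann sums over refinements of $R$ have oscillation at least $m$. Since $R$ is arbitrary, they do not converge. ∎

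## 5. Explicit criteria

### Proof of Corollary 3

Put $t=b-a$. If $\bar v(t)<\infty$, then $v(0+)=0$ and $J=\emptyset$. The dyadic cutting is then complete and has cost $\bar v(t)$. This proves the upper bound.

In any complete cutting, the intervals $[a_n,b_n]$ form a full infinite binary tree. The children of $[a_n,b_n]$ are $[a_n,c_n]$ and $[c_n,b_n]$, and each child is eventually cut, by density. Level $n$ consists of $2^n$ intervals of total length $t$. If $v$ is convex, Jensen's inequality shows that the cost is at least $\bar v(t)$.

For general $v$, at least $k$ nodes have length at least $t/k$. Otherwise these nodes would form a rooted subtree with at most $k-1$ nodes. Its children outside the subtree would partition $[a,b]$ into at most $k$ intervals, all shorter than $t/k$, which is impossible. Hence the cost is at least
$$\sum_{k\ge1}v(t/k)\ge\tfrac12\bar v(t).$$

Suppose that $\sum v(1/n)<\infty$. By Cauchy condensation, $\bar v$ is finite. Also $\bar v(t)=o(t)$, because $\bar v$ is nondecreasing and $2^n\bar v(2^{-n})=\sum_{k\ge n}2^kv(2^{-k})\to0$.

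In the setting of [1], the range of $\mu$ is bounded and $|\cdot|$ is Lipschitz. So (A) holds and Theorem 1 applies. By Lemma 8 and the continuity of $\mu$, the Riemann products over subintervals of $[a,b]$ tend uniformly to $e$ as $b-a\to0$. Hence $\Lambda(a,b)\to1$ uniformly, which gives the stated estimate. For uniqueness, use Theorem 1(4) with $\rho(a,b)=(b-a)\eta(b-a)$, where $\eta$ is nondecreasing and $\eta(0+)=0$.

Finally, suppose that $\sum v(1/n)=\infty$. Replace $v(t)$ by $\min(v(t),t)$. This preserves the divergence of $\sum2^nv(2^{-n})$ and ensures that $v(0+)=0$. Put
$$\alpha_n=2^n\big(v(2^{-n})-v(2^{-n-1})\big),\qquad F(t)=\sum_{n\ge0}\alpha_n\min(t,2^{-n}).$$
The series converges uniformly, so $F$ is continuous and $F(0)=0$. For $x+y\le1$,
$$0\le F(x)+F(y)-F(x+y)\le\sum_{2^{-n}<x+y}2^{-n}\alpha_n\le v(x+y).$$
As $t\downarrow0$, the ratio $F(t)/t$ increases to $\sum\alpha_n\ge\frac12\sum2^nv(2^{-n})=\infty$. The germ $F(b-a)$ has the required properties. ∎

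### Proof of Theorem 4(1)

By translation invariance, write $\overline V(a,b)=w(b-a)$.

*Upper bound.* Take a sequence $(h_k)$ with finite sum in the definition of $H(t)$. Then $\Phi(h_{k+1},h_{k+1})\le\Phi_*(h_{k+1},h_k)\to0$, so $J=\emptyset$.

We cut in stages. At stage $k$, all cells have length at most $h_k$. From each cell, cut off pieces of length $h_{k+1}$ until the remainder has length at most $h_{k+1}$. Work from the left if $\Phi(h_{k+1},h_k)\le\Phi(h_k,h_{k+1})$, and from the right otherwise. This stage uses at most $t/h_{k+1}$ cuts, each of cost at most $\Phi_*(h_{k+1},h_k)$. The resulting cutting is complete, so $w(t)\le tH(t)$.

*Lower bound.* Fix $\eta>0$. For $s>0$, let $G(s)=G_\eta(s)$ be the infimum of
$$\sum_{k<n}\frac{\Phi_*(h_{k+1},h_k)}{h_{k+1}}$$
over finite chains $s=h_0>\dots>h_n>0$ with $n\ge0$ and $h_n\le\eta$. Then $G=0$ on $(0,\eta]$, and
$$0\le G(y)-G(x)\le\Phi_*(x,y)/x\qquad(0<x<y).\tag{8}$$
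For the upper inequality, prepend $y$ to a chain starting at $x$. For the lower one, assume $x>\eta$ and take a chain starting at $y$. Replace its last term that is at least $x$ by $x$, and delete all earlier terms. This does not increase the sum.

Define
$$K(s)=\int_{s/4}^{s/2}G(r)\,\frac{dr}r,\qquad F(s)=sK(s).$$
Let $0<x\le y$ and put $B=G(y)-G(x/4)$. By (8), $B\le4\Phi_*(x,y)/x$. For $s\in[x,x+y]$ we have $[s/4,s/2]\subset[x/4,y]$. Therefore
$$K(x+y)-K(x)\le B\log2,$$
$$K(x+y)-K(y)=\int_y^{x+y}\big(G(s/2)-G(s/4)\big)\frac{ds}s\le\frac{Bx}y.$$
Multiply these inequalities by $x$ and $y$ respectively, and add. With $C_0=4(1+\log2)$, we get
$$F(x+y)-F(x)-F(y)\le C_0\Phi_*(x,y).$$

Since $\Phi_*$ is symmetric, the germ $f(a,b)=F(b-a)$ satisfies $\delta f\le C_0V$. It vanishes on intervals of length at most $2\eta$. Summing along a sufficiently long initial segment of any complete cutting gives $F(s)\le C_0w(s)$. Also $F(s)\ge s\,G(s/4)\log2$, and $C_0/\log2<10$. Hence
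$$G_\eta(s/4)\le10\,w(s)/s\qquad(0<s\le1,\ \eta>0).\tag{9}$$

It remains to pass to infinite chains. We may assume that $w(t)<\infty$. Then $w(1)<\infty$ by (2). The set $J$ is therefore countable, and it is empty because $j$ is constant. Lemma 5 gives $\lfloor1/s\rfloor w(s)\to0$, so $w(s)/s\to0$ as $s\to0$.

Given $\epsilon>0$, choose $t/4>\eta_1>\eta_2>\cdots$ tending to zero, such that
$$10\,w(4s)/(4s)<2^{-i}\epsilon\qquad\text{for }0<s\le\eta_i.$$
By (9), there is a chain from $t/4$ to a point at most $\eta_1$ with sum less than $10w(t)/t+\epsilon$. Again by (9), from any point at most $\eta_i$ there is a chain to a point at most $\eta_{i+1}$ with sum less than $2^{-i}\epsilon$. Concatenating these chains gives $H(t/4)\le10w(t)/t+2\epsilon$. ∎

### Proof of Theorem 4(2)

Put $\theta(0)=0$ and $\theta(x)=\omega(0,x)+x$ for $x>0$. Then $\omega(a,b)\le\theta(b)-\theta(a)$. Since $\overline V$ increases with $V$, we may assume that $\omega(a,b)=\theta(b)-\theta(a)$, with $\theta$ strictly increasing.

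There are a sequence $\omega(0,1)=h_0>h_1>\cdots$ tending to zero and summable numbers $\gamma_k\ge0$ with the following property. For each $k$, either
$$\Phi(x,h_k)\le\gamma_k\max(x,h_{k+1})\qquad(0<x\le h_k),\tag{10}$$
or the same inequality holds for $\Phi(h_k,x)$.

Under the first hypothesis, take $h_k=2^{-k}h_0$ and $\gamma_k=\Phi(h_k,h_k)/h_{k+1}$. Under the second, take a sequence with finite sum in $H(h_0)$, and put $\gamma_k=\Phi_*(h_{k+1},h_k)/h_{k+1}$. In that case, the property follows because $\Phi(x,y)/x$ and $\Phi(y,x)/x$ are nonincreasing in $x$.

Put $\Gamma_n=\sum_{k\ge n}\gamma_k$. We claim that
$$W(a,b)\le2\Gamma_n\,\omega(a,b)\qquad\text{if }\omega(a,b)\le h_n.\tag{11}$$

Fix a partition $Q$ of $[a,b]$. We cut at points of $Q$ in stages $k=n,n+1,\dots$. At stage $k$, every current cell either is a cell of $Q$ or has $\omega\le h_k$. Suppose that (10) holds at this stage; in the other case, work from the right.

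In each current cell $[p,q]$ that is not a cell of $Q$, define $p=p_0<\dots<p_l=q$ as follows. Let $p_{i+1}$ be the largest point of $Q\cap(p_i,q]$ with $\omega(p_i,p_{i+1})\le h_{k+1}$. If there is none, let it be the successor of $p_i$ in $Q$. Then $\omega(p_{i-1},p_{i+1})>h_{k+1}$ for $0<i<l$.

Cut at $p_1,\dots,p_{l-1}$ in this order. By (10), the cut at $p_i$ costs at most
$$\Phi\big(\omega(p_{i-1},p_i),h_k\big)\le\gamma_k\,\omega(p_{i-1},p_{i+1}).$$
The whole stage therefore costs at most $2\gamma_k\omega(a,b)$, and the new cells satisfy the requirement for stage $k+1$. Since $\omega$ is positive on each cell of $Q$, we reach $Q$ after finitely many stages. This proves (11).

We now isolate the large jumps, as in [11]. Fix $a$ and put $y=\theta(b)-\theta(a+)$. For any finite $Q$, choose $c\in(a,b)$ with $Q\cap(a,c)=\emptyset$. By (2) and (11),
$$T_Q(a,b)\le V(a,c,b)+W(c,b)\le\Phi(h_0,y)+2\Gamma_0y.$$
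Thus $W(a,b)\to0$ as $b\downarrow a$. Symmetrically, $W(a,b)\to0$ as $a\uparrow b$ with $b$ fixed.

Since $\theta$ is monotone, there is a partition of $[0,1]$ with $\theta(q-)-\theta(p+)\le h_n$ on every cell $[p,q]$. Insert two points in each cell, close to its endpoints. The end pieces contribute arbitrarily little to the Riemann sum of $W$. By (11), the middle pieces contribute at most $2\Gamma_nh_0$. Letting $n\to\infty$ gives $\inf_PS_PW=0$, and Lemma 6 completes the proof. ∎

## 6. Two examples

### 6.1. A Trotter formula beyond the Dini condition

Let $U_1,U_2$ be multiplicative germs in a unital Banach algebra. Suppose that $\|U_i(a,b)-1\|\le\varphi_i(b-a)$, with $\varphi_i$ finite and nondecreasing. The germ $\mu=U_1U_2$ is bounded, and
$$\mu(a,b)-\mu(a,c)\mu(c,b)=U_1(a,c)\,\big[U_1(c,b)-1,\ U_2(a,c)-1\big]\,U_2(c,b).$$
Its defect is therefore at most $C\varphi_2(c-a)\varphi_1(b-c)$. By Theorems 1 and 4, the Trotter products
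$$\prod_iU_1(t_i,t_{i+1})U_2(t_i,t_{i+1})$$
converge as the mesh tends to zero whenever $H<\infty$ for $\Phi(x,y)=\varphi_2(x)\varphi_1(y)$.

Put $\ell(t)=1+\log(1+1/t)$. The condition holds in each of the following cases.

* $\varphi_1(t)=\varphi_2(t)=\sqrt t\,\ell(t)^{-\beta}$, with $\beta>1/2$. Take $h_k=2^{-k}$.
* $\varphi_1(t)=\ell(t)^{-\beta}$ and $\varphi_2(t)=t\,\ell(t)$, with $\beta>1$. Take $h_k=\exp(-2^k)$. The terms of the series are $O(2^{k(1-\beta)})$.

Neither bound has a power gain. In the second case, with $1<\beta\le2$, even the series $\sum_n\Phi(1/n,1/n)$ diverges.

### 6.2. Monotonicity cannot be dropped

**Proposition 10.** There is a non-monotone bound $V$, with values in $\{0,1\}$, such that every $V$-germ in a commutative metric group is exactly additive, while some $V$-germ in the alternating group $A_5$, with the discrete metric, has non-convergent Riemann products.

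*Proof.* Take a finite connected simplicial complex $X$ with fundamental group $A_5$. If two non-adjacent vertices $x,y$ have a common neighbour $z$, add the edge $xy$ and the triangle $xzy$. This preserves the homotopy type. Repeating this, we may assume that any two vertices are adjacent.

Choose a map $\chi$ from $[0,1]$ to the vertices, with every fibre dense. Set $V(a,c,b)=0$ if the set $\{\chi(a),\chi(c),\chi(b)\}$ is a simplex, and $V(a,c,b)=1$ otherwise.

Let $\mu$ be a $V$-germ in a commutative group $Z$. Extend it by $\mu(a,a)=0$ and $\mu(b,a)=-\mu(a,b)$. It is then additive on any triple, in any order, whose image under $\chi$ is a simplex. Choose one representative in each fibre, and write $\hat a$ for the representative of $a$. Then
$$\mu(a,b)=\mu(a,\hat a)+\mu(\hat a,\hat b)-\mu(b,\hat b).$$
On the representatives, $\mu$ is a simplicial $1$-cocycle. It is a coboundary, since $H^1(X;Z)=\operatorname{Hom}(A_5,Z)=0$. Hence $\mu$ is additive.

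Now fix a vertex $o$, and let $\mu(a,b)\in A_5$ be the class of the edge loop $o,\chi(a),\chi(b),o$. This is a $V$-germ. The product over $\{t_0<\dots<t_n\}$ is the class of the loop $o,\chi(t_0),\dots,\chi(t_n),o$. Since the fibres are dense, we can insert points just after $t_0$ that trace any edge loop based at $\chi(t_0)$. Thus every partition has refinements whose products take all values in $A_5$. ∎
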